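\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\title{Isomorphisms of Translation-Invariant Orders without Microscopic Causality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all isomorphisms between translation-invariant orders on $\mathbb{R}^n$ whose future sets are closed, have an interior point, and lie in a pointed closed convex cone. No convexity, connectedness or homogeneity is assumed. Every isomorphism is an affine map composed with changes of scale in single coordinates, and a non-affine one exists exactly when the future set is a quasi-cylinder. This solves A. D. Alexandrov's problem on disconnected orders for this whole class. In particular, up to a bounded error that we describe completely, causality implies the Lorentz group even if nearby events are never causally related.
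\end{abstract}

\section{Introduction}
The causal order of Minkowski space determines its affine structure. Alexandrov and Ovchinnikova (1953) and Zeeman (1964) showed that a bijection preserving this order in both directions is composed of a Lorentz transformation, a dilation and a translation. Their theorem has been extended to orders defined by other convex cones, and for closed cones in finite dimension the isomorphisms are completely known (Artstein-Avidan and Slomka, 2012).

All of these results assume that a cause can be arbitrarily close to its effect. Alexandrov proposed to remove this assumption from the foundations of relativity, because causality may not make sense at very small scales. The future of an event $x$ is then $x+P$, where $P$ is merely an additive semigroup. Finite speed of propagation means that $P$ lies in a pointed closed convex cone. The origin may be an isolated point of $P$, in which case the order is called disconnected. The problem is to find the automorphisms of such an order, and in particular to decide when they must be affine. Guts (1982, 1995) surveys this program.

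The answer is known when $P$ is large near the origin. Alexandrov (1972) treated connected orders with a full-dimensional tangent cone, and found that their continuous automorphisms are affine unless $P$ has a special shape, called a quasi-cylinder. This method does not apply to a disconnected order, whose tangent cone is trivial. Disconnected orders have been studied under additional conditions, such as homogeneity of the boundary of the future set (Guts, 1980, 1982, 1985). We know of no description without such conditions.

We give this description for every closed $P$ that has an interior point and lies in a pointed closed convex cone. First, we prove that every isomorphism is continuous and acts coordinate by coordinate in suitable bases (Theorem 1). Second, we deduce that quasi-cylinders are the only sets with non-affine automorphisms, and that isomorphic orders are linearly isomorphic (Theorem 2). Third, we apply this to orders that generate the light cone (Theorem 3).

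Transitivity is never used. Theorems 1 and 2 hold for every closed set with an interior point whose convex hull contains no line. Therefore, they also cover connected orders with a cusp at the origin, and graphs defined by bounded sets. For the graph defined by the unit ball of a norm, the classification is due to Balister et al. (2018).

Subsections 2.1 and 2.2 contain the setting, and subsection 2.3 states the main theorem. Quasi-cylinders are defined in subsection 2.4 and shown to be the only exceptions in subsection 2.5. Subsection 2.6 concerns the Lorentz group. Section 3 compares our results with earlier ones and shows that no hypothesis can simply be dropped. The appendix proves Theorem 1.

\section{Results}
\subsection{Preliminaries: Translation-Invariant Relations}
Let $V$ and $V'$ be Euclidean vector spaces of the same finite dimension $n\ge 1$, and let $M\subset V$ and $M'\subset V'$. A bijection $f:V\to V'$ is an \textbf{isomorphism} from $M$ to $M'$ if, for all $x,y\in V$,
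\[y-x\in M\Leftrightarrow f(y)-f(x)\in M'.\]
Equivalently, $f(x+M)=f(x)+M'$ for all $x$. When $V=V'$ and $M=M'$, we call $f$ an \textbf{automorphism} of $M$.

A set $P\subset V$ is an \textbf{order} if $P+P\subset P$ and $P\cap(-P)=\{0\}$. Then $y-x\in P$ is a translation-invariant partial order, and isomorphisms in the above sense are the usual order isomorphisms. An order is \textbf{disconnected} if $0$ is an isolated point of it.

For any function $g$, we write $\Delta_vg(x)=g(x+v)-g(x)$. For an integer $k\ge 1$, $kM$ denotes the sum $M+\cdots+M$ of $k$ copies of $M$, and $0M=\{0\}$.

\subsection{Assumptions}
We impose one geometric condition.

\vspace{12pt}
\noindent
\textbf{Definition 1}. A set $M\subset V$ is \textbf{admissible} if it has an interior point and its convex hull contains no line.

\vspace{12pt}
An order that has an interior point and lies in a pointed closed convex cone is admissible. So is a bounded set with an interior point.

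If $M$ is admissible, then there exist a linear functional $q$ and a constant $\kappa$ such that\footnote{The closed convex hull of $M$ also contains no line, so its recession cone is pointed. Choose $q_0$ positive at every nonzero vector of this cone. If no positive multiple of $q_0$ works, there are $m_j\in M$ with $q_0(m_j)<\|m_j\|/j-j$. Then $\|m_j\|\to\infty$, and a limit point $u$ of $m_j/\|m_j\|$ is a recession vector with $q_0(u)\le 0$, which is impossible.}
\begin{equation}\label{Q}
q(m)\ge \|m\|-\kappa\quad\mbox{for all }m\in M.
\end{equation}
Conversely, (\ref{Q}) excludes lines from the convex hull. Thus, the closure of an admissible set is admissible. We will often use the following three facts. The first two follow from (\ref{Q}), and the third from the existence of an interior point.
\begin{enumerate}[(a)]
\item If $v\neq 0$, then $M$ contains no progression $\{x+kv\,|\,k\in\mathbb{Z}\}$.
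\item Every set of the form $(x+kM)\cap(y-lM)$ is bounded.
\item $M$ generates $V$ as a group.
\end{enumerate}

\subsection{Result for the Form of Isomorphisms}
Everything else in this paper follows from the next statement.

\vspace{12pt}
\noindent
\textbf{Theorem 1}. Let $M\subset V$ and $M'\subset V'$ be admissible, and let $f$ be an isomorphism from $M$ to $M'$.
\begin{enumerate}[i)]
\item If $M$ is closed, or if $M\setminus\{0\}$ is open, then $f$ is continuous.
\item If $f$ is continuous, then there exist bases $e_1,...,e_n$ of $V$ and $e_1',...,e_n'$ of $V'$, and increasing homeomorphisms $\varphi_1,...,\varphi_n$ of $\mathbb{R}$ that fix $0$, such that
\begin{equation}\label{DIAG}
f\left(\sum_{i=1}^nt_ie_i\right)=f(0)+\sum_{i=1}^n\varphi_i(t_i)e_i'
\end{equation}
for all $t_1,...,t_n\in\mathbb{R}$.
\end{enumerate}

\vspace{12pt}
Both parts are established in the appendix.

\subsection{Quasi-Cylinders}
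It remains to decide when some $\varphi_i$ can be nonlinear. The following notions are Alexandrov's, up to the wording.

\vspace{12pt}
\noindent
\textbf{Definition 2}. A \textbf{frame} is a triple $(H,e,Z)$, where $H\subset V$ is a linear hyperplane, $e\in V\setminus H$, and $Z$ is either $\{0\}$ or $\delta\mathbb{Z}$ for some $\delta>0$. The \textbf{cells} of $Z$ are the one-point subsets of $Z$ and the components of $\mathbb{R}\setminus Z$. A set $M$ is a \textbf{quasi-cylinder} for this frame if $\{t\,|\,h+te\in M\}$ is a union of cells for every $h\in H$.

\vspace{12pt}
\noindent
\textbf{Definition 3}. A \textbf{displacement} for the frame $(H,e,Z)$ is a map
\[d(h+te)=h+\varphi(t)e\qquad(h\in H,\ t\in\mathbb{R}),\]
where $\varphi$ is an increasing homeomorphism of $\mathbb{R}$ such that $\varphi(0)=0$ and $\varphi(t+z)=\varphi(t)+z$ for all $t\in\mathbb{R}$ and $z\in Z$.

\vspace{12pt}
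For such a $\varphi$ and every $z\in Z$, the numbers $s-z$ and $\Delta_s\varphi(t)-z$ have the same sign. Hence, $s$ and $\Delta_s\varphi(t)$ lie in the same cell. It follows that if $M$ is a quasi-cylinder for a frame, then every displacement for that frame is an automorphism of $M$. Every frame has non-affine displacements.

\subsection{Result for the Affinity of Isomorphisms}
Displacements are the only source of nonlinearity.

\vspace{12pt}
\noindent
\textbf{Theorem 2}. Let $M$ and $M'$ be admissible, and let $f$ be a continuous isomorphism from $M$ to $M'$. Then,
\[f=g\circ d_1\circ\cdots\circ d_k\qquad(0\le k\le n),\]
where $g$ is an affine isomorphism from $M$ to $M'$, and the $d_i$ are commuting displacements for frames for which $M$ is a quasi-cylinder. In particular, $M'$ is the image of $M$ under a linear bijection. Moreover, all continuous automorphisms of $M$ are affine if and only if $M$ is not a quasi-cylinder for any frame.

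\vspace{12pt}
By Theorem 1, the word `continuous' can be deleted if $M$ is closed or $M\setminus\{0\}$ is open.

\vspace{12pt}
\noindent
\textbf{Proof}. For an increasing homeomorphism $\varphi$ of $\mathbb{R}$, define
\begin{equation}\label{ZPHI}
Z(\varphi)=\{s\in\mathbb{R}\,|\,\Delta_s\varphi\mbox{ is constant}\}.
\end{equation}
This is a closed subgroup of $\mathbb{R}$, and it equals $\mathbb{R}$ only if $\varphi$ is affine.

Write $f$ as in (\ref{DIAG}), with the indices arranged so that exactly $\varphi_1,...,\varphi_k$ are nonlinear. For $i\le k$, let $H_i$ be the span of the $e_j$ with $j\neq i$, and let $Z_i=Z(\varphi_i)$. Then $(H_i,e_i,Z_i)$ is a frame. After multiplying each $e_i'$ by a positive number, we have that $\varphi_i$ is the identity for $i>k$, and that $\varphi_i(t+z)=\varphi_i(t)+z$ for $i\le k$ and $z\in Z_i$. Let $d_i$ be the displacement defined by $\varphi_i$, and let $g(\sum t_ie_i)=f(0)+\sum t_ie_i'$. The $d_i$ commute, and $f=g\circ d_1\circ\cdots\circ d_k$.

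Fix $i\le k$ and $h\in H_i$. Applying the definition of an isomorphism to the points $te_i$ and $h+(t+s)e_i$, we obtain
\begin{equation}\label{CELL}
h+se_i\in M\Leftrightarrow f(h)-f(0)+\Delta_s\varphi_i(t)e_i'\in M'
\end{equation}
for all $s,t$. Let $s\notin Z_i$. The range of $\Delta_s\varphi_i$ is a nondegenerate interval, so we can choose $t_0$ such that $\Delta_s\varphi_i(t_0)$ lies in its interior. For every $\tilde{s}$ close to $s$, there is then some $t$ with $\Delta_{\tilde{s}}\varphi_i(t_0)=\Delta_s\varphi_i(t)$. By (\ref{CELL}), $h+\tilde{s}e_i\in M$ if and only if $h+se_i\in M$.

Thus, membership in $M$ is locally constant on $\mathbb{R}\setminus Z_i$, and $M$ is a quasi-cylinder for $(H_i,e_i,Z_i)$. Each $d_i$ is therefore an automorphism of $M$, and so $g$ is an isomorphism. Its linear part maps $M$ onto $M'$. The last assertion follows from this factorization and subsection 2.4. $\blacksquare$

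\subsection{Result for the Lorentz Group}
Let $C=\{(t,x)\in\mathbb{R}\times\mathbb{R}^{n-1}\,|\,t\ge\|x\|\}$. Recall that the linear bijections that map $C$ onto itself are the positive multiples of the orthochronous Lorentz transformations. We call such a map followed by a translation a \textbf{Lorentz similarity}.

\vspace{12pt}
\noindent
\textbf{Theorem 3}. Let $n\ge 3$, and let $P\subset\mathbb{R}^n$ be an order with an interior point such that $P$ is closed or $P\setminus\{0\}$ is open. Suppose that the closed convex cone generated by $P$ is $C$. Then, for every automorphism $f$ of $P$, there is a Lorentz similarity $g$ that is an automorphism of $P$ and for which $f-g$ is bounded. Every automorphism is itself a Lorentz similarity if and only if $P$ is not a quasi-cylinder for any frame.

\vspace{12pt}
\noindent
\textbf{Proof}. The set $P$ is admissible, so $f$ is continuous and factors as in Theorem 2. The linear part of $g$ preserves $P$, and hence $C$. Thus, $g$ is a Lorentz similarity, and the last assertion follows from Theorem 2.

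Suppose that $P$ is a quasi-cylinder for a frame $(H,e,\{0\})$. Then the linear map $h+te\mapsto h+2te$ preserves $P$, and so it multiplies the Lorentz form by a constant. This constant is $1$, because the map is the identity on $H$ and the form cannot vanish on a subspace of dimension at least two. The determinant of the map must then be $\pm 1$, whereas it is $2$. Hence, each $d_i$ belongs to a frame with $Z_i=\delta_i\mathbb{Z}$, $\delta_i>0$. Therefore, $|\varphi_i(t)-t|<\delta_i$, and $f-g$ is bounded. $\blacksquare$

\vspace{12pt}
The exception does occur, even with rotational symmetry. The set
\[P=\{0\}\cup\{(t,x)\,|\,t\ge 1,\ \|x\|\le\lfloor t\rfloor\}\]
is a closed disconnected order that generates $C$. It is a quasi-cylinder for $H=\{t=0\}$, $e=(1,0)$ and $Z=\mathbb{Z}$. Thus, it is preserved by every increasing reparametrization of time that commutes with $t\mapsto t+1$.

\section{Remarks}
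For closed convex cones, the form (\ref{DIAG}) is Theorem 1.7 of Artstein-Avidan and Slomka (2012), which completes work of Alexandrov (1967), Rothaus (1966), and Noll and Sch\"affer (1978). Lemmens et al. (2021) extended it to certain cones in infinite dimension. These proofs start from the extreme rays of the cone. An admissible set need not contain any ray.

Quasi-cylinders and displacements come from Alexandrov's work on mappings of families of sets and of connected orders (Alexandrov, 1970, 1972).\footnote{Our account of the Soviet literature was not checked against the full original texts. It is intended as attribution, and no result from those papers is used in our proofs.} The factorization in Theorem 2 has the form that he found in the connected case. What is new is that it needs no assumption near the origin and no assumption on the boundary or the symmetry of the set. His hypotheses for connected orders are local, and so they also allow some orders whose convex hull contains a line. We do not treat such orders.

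Balister et al. (2018) classified the bijections of a finite-dimensional normed space that preserve the integer part of the distance. These maps are automorphisms of the open unit ball, and the non-affine ones act on the one-dimensional $\ell_\infty$-summands. Theorems 1 and 2 remove convexity, symmetry and boundedness from this picture. Wang et al. (2026) extend it in a different direction, namely to balls of Banach spaces.

Several steps of our proof are borrowed. Lemma 2 rests on the observation that a unique two-step path has equal steps. This appears in work on Cayley graphs of abelian groups by Ryabchenko (2007) and L\"oh (2013); see also Morris et al. (2016). Balister et al. (2018) also work with the closed group generated by extreme points. The invariance of the tangent cone in Lemma 5 follows an idea of Alexandrov (1972). The recognition of extreme rays by totally ordered intervals in Lemma 6 is classical (Noll and Sch\"affer, 1978). We believe that two steps are new. One is the splitting along an arbitrary invariant subspace in Lemma 3. The other, in Lemma 6, is the construction of an invariant semigroup in which the origin is not isolated.

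Finally, we examine the hypotheses. The homeomorphism
\[(x_1,x_2)\mapsto(x_1,x_2+\sin 2\pi x_1)\]
is not of the form (\ref{DIAG}), because the only lines that it maps onto lines are the vertical ones. It is an automorphism of the closed order $\{0,1,2,...\}^2$, which has no interior point. It is also an automorphism of the closed order $\{0\}\cup\{x\,|\,x_1\ge 1\}$, whose convex hull contains a line. Hence, neither half of Definition 1 can be dropped.

Part i) of Theorem 1 also needs a topological condition. Write $\mathbb{R}=\mathbb{Q}\oplus F$ as a vector space over $\mathbb{Q}$, and let
\[P=\{r+\xi\,|\,r\in\mathbb{Q},\ \xi\in F,\ \lfloor r\rfloor+\xi\ge 0\}.\]
This is an order with $[1,\infty)\subset P\subset[0,\infty)$, and so it is admissible. Let $\psi$ be an increasing bijection of $\mathbb{Q}$, other than the identity, with $\psi(0)=0$ and $\psi(r+1)=\psi(r)+1$. Because $\lfloor\psi(\tilde{r})-\psi(r)\rfloor=\lfloor\tilde{r}-r\rfloor$, the map $r+\xi\mapsto\psi(r)+\xi$ is an automorphism of $P$. It fixes every point of the dense set $F$ without being the identity, and thus it is discontinuous.

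\appendix
\section{Proofs}
\subsection{Proof of Continuity}
We begin with part i) of Theorem 1.

\vspace{12pt}
\noindent
\textbf{Lemma 1}. Let $f$ be an isomorphism between admissible sets $M$ and $M'$. If $M$ is closed or $M\setminus\{0\}$ is open, then $f$ is continuous.

\vspace{12pt}
\noindent
\textbf{Proof}. The map $f$ is also an isomorphism from $M\setminus\{0\}$ to $M'\setminus\{0\}$. Hence, we may assume that $M$ is closed or open.

Let $x_j\to x$, and choose $m\in\mathrm{int}\,M$. For large $j$, we have $x_j\in(x-m+M)\cap(x+m-M)$, and so
\[f(x_j)\in(f(x-m)+M')\cap(f(x+m)-M').\]
By (b), the sequence $(f(x_j))$ is bounded. It is therefore enough to assume that $f(x_j)\to z$ and to prove that $v=z-f(x)$ is zero.

Suppose that $M$ is closed, and let $m'\in\mathrm{int}\,M'$. For large $j$, both $f(x_j)-(z-m')$ and $(z+m')-f(x_j)$ lie in $M'$. Thus, $x_j-f^{-1}(z-m')$ and $f^{-1}(z+m')-x_j$ lie in $M$, and the same holds with $x$ in place of $x_j$. Applying $f$, we obtain $m'\pm v\in M'$. Hence, $\mathrm{int}\,M'\pm v\subset\mathrm{int}\,M'$.

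Suppose that $M$ is open, and let $m'\in M'$. Both $x-f^{-1}(f(x)-m')$ and $f^{-1}(f(x)+m')-x$ lie in $M$. Therefore, so do $x_j-f^{-1}(f(x)-m')$ and $f^{-1}(f(x)+m')-x_j$ for large $j$. Applying $f$ and letting $j\to\infty$, we obtain $m'\pm v\in\overline{M'}$. Hence, $\overline{M'}\pm v\subset\overline{M'}$.

In either case, (a) applied to $\overline{M'}$ gives $v=0$. $\blacksquare$

\subsection{Stable Sets}
From now on, $f$ is a continuous isomorphism between admissible sets. By invariance of domain, $f$ is a homeomorphism, and so it is also an isomorphism between their closures. We therefore assume for the rest of the appendix that \textbf{$M$ and $M'$ are closed and $f(0)=0$}.

For $x\in V$, the map $f_x(v)=f(x+v)-f(x)$ is a homeomorphism from $V$ onto $V'$ that sends $0$ to $0$. We call $A\subset V$ \textbf{stable} if $f_x(A)$ does not depend on $x$, and then we write $A'=f(A)$. Thus, $A$ is stable exactly when $f$ is an isomorphism from $A$ to $A'$. In particular, $M$ is stable.

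Arbitrary unions and intersections, complements and closures of stable sets are stable. So is the component of $0$ in a stable set that contains $0$. If $A$ and $B$ are stable, then so are $-A$ and $A+B$, with
\[(-A)'=-A',\qquad(A+B)'=A'+B'.\]
Consequently, if $Y$ is a stable linear subspace, then $Y'$ is a closed connected subgroup homeomorphic to $Y$. It is thus a linear subspace of the same dimension, and $f$ maps the cosets of $Y$ onto the cosets of $Y'$.

Define
\[\Lambda=\{v\in V\,|\,\Delta_vf\mbox{ is constant}\}.\]
This is a closed subgroup of $V$, and every subset of it is stable. Let $W$ be the component of $0$ in $\Lambda$, which is the largest linear subspace contained in $\Lambda$. We have $f(x+w)=f(x)+f(w)$ for $w\in W$, and $f$ is linear on $W$. In particular, $f$ is linear if and only if $W=V$.

Given a linear functional $\ell$, we order $V$ lexicographically by $\ell$ and then by the coordinates in a fixed basis. We call this translation-invariant total order the \textbf{$\ell$-order}. The least element of a set is never the midpoint of two distinct points of that set. Every nonempty compact set has a least element. If $\|\ell-q\|<1$, with $q$ as in (\ref{Q}), then the sublevel sets of $\ell$ on $M$ are compact, and so every nonempty closed subset of $M$ has a least element.

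\vspace{12pt}
\noindent
\textbf{Lemma 2}. Let $A$ be stable. If $v\in A$ is not the midpoint of two distinct points of $A$, then $v\in\Lambda$.

\vspace{12pt}
\noindent
\textbf{Proof}. For every $x$, the only point of $(x+A)\cap(x+2v-A)$ is $x+v$. Hence, the only point of $(f(x)+A')\cap(f(x+2v)-A')$ is $f(x+v)$. The latter set is symmetric about the midpoint of $f(x)$ and $f(x+2v)$, so $f(x+v)$ is this midpoint. It follows that
\[f(x+kv)=f(x)+k\Delta_vf(x)\qquad(k\in\mathbb{Z}).\]
For $m\in M$ and every $k\in\mathbb{Z}$, the set $M'$ therefore contains
\[f(x+m+kv)-f(x+kv)=\Delta_mf(x)+k(\Delta_vf(x+m)-\Delta_vf(x)).\]
By (a), $\Delta_vf(x+m)=\Delta_vf(x)$. By (c), $\Delta_vf$ is constant. $\blacksquare$

\subsection{Splitting along a Stable Subspace}
Let $Y$ be a stable linear subspace. A \textbf{slice} is a set $M\cap(m+Y)$ with $m\in M$. Define
\[\Gamma(Y)=\{a\in V\,|\,\Delta_af(x+y)=\Delta_af(x)\mbox{ for all }x\in V,\ y\in Y\}.\]
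This is a closed subgroup of $V$.

\vspace{12pt}
\noindent
\textbf{Lemma 3}. Every slice meets $\Gamma(Y)$.

\vspace{12pt}
\noindent
\textbf{Proof}. Fix a slice. The minimum of $\ell$ on this slice is a finite concave function of $\ell$ on the open ball $\|\ell-q\|<1$. Choose $\ell$ at which this function is differentiable. Every minimizer is a supergradient, so $\ell$ has a unique minimizer $a$ on the slice. We prove that $a\in\Gamma(Y)$.

A \textbf{chain} is a sequence $(x_k)_{k\in\mathbb{Z}}$ whose \textbf{steps} $x_{k+1}-x_k$ all lie in $M$. Two chains are \textbf{companions} if their $k$-th terms are congruent modulo $Y$ for every $k$. A chain is \textbf{rigid} if every companion that differs from it in at most finitely many terms is equal to it. We use the same words in $V'$, with $M'$ and $Y'$. Translations, $f$ and $f^{-1}$ all carry rigid chains to rigid chains. Moreover,
\begin{equation}\label{SWAP}
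\mbox{two steps of a rigid chain that are congruent modulo $Y$ are equal,}
\end{equation}
because exchanging them gives a companion that differs in at most finitely many terms. The same holds in $V'$.

Fix $x\in V$ and $p\in\mathrm{int}\,M'$. We call an index $k$ \textbf{special} if $f(x_{k+1})-f(x_k)\in p+Y'$. We construct a chain with $x_0=x$ and $x_1=x+a$ that has three properties.
\begin{enumerate}[1)]
\item Each step is the least element of its slice in the $\ell$-order.
\item Each vector that occurs as a step occurs at infinitely many positive and infinitely many negative indices.
\item There are infinitely many positive and infinitely many negative special indices.
\end{enumerate}
Start with $x_0,x_1$, and repeat the following round forever. First, attach at each end one copy of every step used so far. Let $x_i$ and $x_j$ be the resulting left and right endpoints. The vectors
\[x_i-f^{-1}(f(x_i)-p),\qquad f^{-1}(f(x_j)+p)-x_j\]
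lie in $M$. Attach the least elements of their slices as new steps at the left end and the right end, respectively. Because $Y$ is stable, both new indices are special. The chain obtained in this way satisfies 1)--3).

This chain is rigid. Indeed, by 1), each step of a companion is at least the corresponding step of $(x_k)$ in the $\ell$-order. If the two chains differ in finitely many terms, then their steps have the same sum over a long interval of indices, and so all the steps agree.

The chain $(f(x_k))$ is therefore rigid. By (\ref{SWAP}), its steps at the special indices all equal one vector $\bar{p}\in p+Y'$. The set
\[B=(M'-\bar{p})\cap Y'\]
contains a neighborhood of $p-\bar{p}$ in $Y'$, and so it generates $Y'$ as a group.

For $u\in Y'$, define
\[x_k^u=f^{-1}(f(x_k)+u).\]
This is a rigid companion of $(x_k)$. We call $u$ \textbf{good} if every step of $(x_k^u)$ minimizes $\ell$ on its slice. By 1), $0$ is good. We claim that if $u$ is good and $v\in B$, then $u+v$ and $u-v$ are good.

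Let $w$ be one of $u\pm v$, suppose that $w$ is not good, and put $D_k=\ell(x_k^w-x_k^u)$. Because $u$ is good,
\[D_{k+1}-D_k=\ell(x_{k+1}^w-x_k^w)-\ell(x_{k+1}^u-x_k^u)\ge 0,\]
and the inequality is strict for some $k$. By (\ref{SWAP}), this difference depends only on the slice that contains the $k$-th step. By 2), one positive value therefore recurs infinitely often in both directions. Hence,
\begin{equation}\label{DIV}
\lim_{k\to-\infty}D_k=-\infty,\qquad\lim_{k\to+\infty}D_k=+\infty.
\end{equation}
Now let $k$ be special. If $w=u+v$, then
\[f(x_{k+1}^w)-f(x_k^u)=\bar{p}+v\in M'.\]
Thus, $x_{k+1}^w-x_k^u$ lies in $M$, and in the same slice as the minimizer $x_{k+1}^u-x_k^u$. This gives $D_{k+1}\ge 0$. If $w=u-v$, then
\[f(x_{k+1}^u)-f(x_k^w)=\bar{p}+v\in M',\]
and the same comparison gives $D_k\le 0$. By 3), both conclusions contradict (\ref{DIV}). The claim follows.

Because $B$ generates $Y'$, every $u\in Y'$ is good. Since $a$ is the unique minimizer on its slice, $x_1^u-x_0^u=a$ for every $u\in Y'$. Given $y\in Y$, take $u=f(x+y)-f(x)$. Then $x_0^u=x+y$, and so
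\[f(x+y+a)=f(x_1^u)=f(x+a)+f(x+y)-f(x).\]
As $x$ and $y$ were arbitrary, $a\in\Gamma(Y)$. $\blacksquare$

\vspace{12pt}
\noindent
\textbf{Lemma 4}. Let $Y\neq\{0\}$ be a stable linear subspace. Then $\Gamma(Y)+Y=V$, and
\begin{equation}\label{ADD}
f(a+y)=f(a)+f(y)\qquad(a\in\Gamma(Y),\ y\in Y).
\end{equation}
Moreover, the restriction $f|_Y$ is an isomorphism between closed admissible subsets of $Y$ and $Y'$.

\vspace{12pt}
\noindent
\textbf{Proof}. By Lemma 3, the group $\Gamma(Y)+Y$ contains $M$, and so it is $V$. Equation (\ref{ADD}) is the defining property of $\Gamma(Y)$ at $x=0$.

Choose $a\in\Gamma(Y)$ in the slice through an interior point of $M$, and let
\[N=(M-a)\cap Y,\qquad N'=(M'-f(a))\cap Y'.\]
For $y_1,y_2\in Y$, (\ref{ADD}) gives
\[y_2-y_1\in N\Leftrightarrow f(a+y_2)-f(y_1)\in M'\Leftrightarrow f(y_2)-f(y_1)\in N'.\]
Both sets are closed, and their convex hulls contain no line. The set $N$ has an interior point in $Y$, and hence $N'=f(N)$ has one in $Y'$. $\blacksquare$

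\subsection{The Case without Intermediate Subspaces}
Lemma 4 permits an induction whenever a stable subspace lies strictly between $W$ and $V$. Here we analyze the opposite situation.

\vspace{12pt}
\noindent
\textbf{Lemma 5}. Let $S$ be a closed stable set such that $0\in S$ and $S+S\subset S$. Define
\[K=\{v\,|\,tv\in S\mbox{ for all }t\ge 0\},\qquad L=K\cap(-K).\]
Then $K$ is stable, and both $K$ and $f(K)$ are closed convex cones. If $0$ is in the closure of $S\setminus L$, then $K\neq L$.

\vspace{12pt}
\noindent
\textbf{Proof}. The set $K$ is a closed convex cone because $S$ is closed and closed under addition. Let $s_j\in S\setminus L$ converge to $0$, and let $r_j\neq 0$ be the orthogonal projection of $s_j$ onto $L^{\perp}$. Since $L\subset S$, we have $r_j\in S$. If $r_j/\|r_j\|\to u$ along a subsequence, then $\lfloor t/\|r_j\|\rfloor r_j\to tu$ for every $t\ge 0$. Hence, $u\in K\setminus L$. This proves the last assertion.

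The same argument shows the following. If a linear functional $\ell$ is zero on $L$ and positive on $K\setminus L$, then $\ell\ge 0$ at all points of $S$ near $0$. Otherwise, we could choose the $s_j$ with $\ell(s_j)<0$, and obtain $\ell(u)\le 0$.

The set $S'$ is also closed, contains $0$, and is closed under addition. Define $K^*$ and $L^*$ from $S'$ in the same way as $K$ and $L$ from $S$. Let $x\in V$ and $v\in K$, and let $\ell$ be zero on $L^*$ and positive on $K^*\setminus L^*$. The vector $f_x(v)$ is the sum of the vectors
\[f\left(x+\tfrac{i+1}{k}v\right)-f\left(x+\tfrac{i}{k}v\right)\in S'\qquad(0\le i<k),\]
which are uniformly small when $k$ is large. Thus, $\ell(f_x(v))\ge 0$. Such functionals $\ell$ are dense in the dual cone of $K^*$, and so $f_x(v)\in K^*$. The same reasoning applies to $f^{-1}$. Therefore, $f_x(K)=K^*$ for every $x$. $\blacksquare$

\vspace{12pt}
\noindent
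\textbf{Lemma 6}. Suppose that $W\neq V$ and that no stable linear subspace lies strictly between $W$ and $V$. Then $W$ is a hyperplane.

\vspace{12pt}
\noindent
\textbf{Proof}. We first find a closed stable set $S$ such that
\begin{equation}\label{SEMI}
S+S\subset S,\qquad W\subset S\neq V,\qquad 0\in\overline{S\setminus W}.
\end{equation}
The set $\Sigma=\bigcup_{k\ge 0}(kM+\Lambda)$ is stable and closed under addition.

Suppose that $\Sigma$ is not dense, and let $S=\overline{\Sigma}$. The stable set $A=M\setminus\Lambda$ is nonempty, because the proper subgroup $\Lambda$ has no interior point. Let $\lambda$ be the least element of $\overline{A}$ in the $q$-order. By Lemma 2, $\lambda\in\Lambda$. Then $A-\lambda\subset S\setminus\Lambda$, and $0$ is in the closure of $A-\lambda$. Thus, (\ref{SEMI}) holds.

Suppose instead that $\Sigma$ is dense. Then $V=\Sigma+\mathrm{int}\,M\subset\Sigma$. Choose $v\notin\Lambda$, and write $v\in kM+\lambda_1$ and $-v\in lM+\lambda_2$ with $\lambda_1,\lambda_2\in\Lambda$. The set
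\[A=\big((\lambda_1+kM)\cap(-\lambda_2-lM)\big)\setminus\Lambda\]
is stable, contains $v$, and is bounded by (b). Choose a linear functional $\ell\neq 0$ that vanishes on $W$, and let $\lambda$ be the least element of $\overline{A}$ in the $\ell$-order. Again, $\lambda\in\Lambda$ by Lemma 2. Let $S$ be the closure of the set of finite sums of elements of $(A-\lambda)\cup W$. Then $S$ is stable, and $\ell\ge 0$ on $S$. As before, $A-\lambda$ misses $\Lambda$ and has $0$ in its closure. Thus, (\ref{SEMI}) holds in this case too.

Apply Lemma 5 to $S$. The stable subspace $L$ contains $W$ and is not $V$, so $L=W$. By (\ref{SEMI}), $K\neq W$. Hence, the stable subspace $K-K$ is $V$.

Let $K_0$ and $K_0'$ be the images of $K$ and $K'$ in $V/W$ and $V'/W'$. Because $K'\cap(-K')=W'$, both are pointed closed convex cones. The map $f$ induces an order isomorphism $F:V/W\to V'/W'$ for the partial orders defined by these cones.

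A nonzero vector $v$ of such a cone spans an extreme ray if and only if the order interval $[0,v]$ is totally ordered. Necessity is immediate. For sufficiency, let $u\in[0,v]$. The sets $\{t\in[0,1]\,|\,tv\le u\}$ and $\{t\in[0,1]\,|\,u\le tv\}$ are closed and nonempty, and they cover $[0,1]$. Hence, they meet, and $u$ is a multiple of $v$.

Call a line \textbf{extreme} if it is parallel to an extreme ray. If $x<y<z$ lie on an extreme line, then $F(z)-F(x)$ spans an extreme ray, and so $F(y)$ lies on the segment from $F(x)$ to $F(z)$. Thus, $F$ maps each extreme line into an extreme line. Since $F^{-1}$ does the same, `into' can be replaced by `onto'.

The cone $K_0'$ has a compact base, and this base has an exposed point. Hence, there are $e'\in K_0'\setminus\{0\}$ and a linear functional $\theta$ that is nonnegative on $K_0'$ and vanishes there exactly on the ray through $e'$. This ray is extreme. Let $E=F^{-1}(\mathbb{R}e')$, which is an extreme line through $0$.

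Suppose that the line $F(x+E)$ is parallel to $e'$, so that $\theta$ is constant on it. Let $y\in K_0$. Every point of $F(x+y+E)$ lies above a point of $F(x+E)$. Thus, $\theta$ is bounded below on the extreme line $F(x+y+E)$, and therefore constant on it. This line must then be parallel to $e'$. The same holds for $F(x-y+E)$, on which $\theta$ is bounded above.

Because $K_0-K_0=V/W$, the line $F(x+E)$ is parallel to $e'$ for every $x$. The preimage of $E$ in $V$ is thus a stable subspace that contains $W$ as a hyperplane. By assumption, it is $V$. $\blacksquare$

\vspace{12pt}
When $W$ is a hyperplane, the problem reduces to a functional equation in one variable. In the next lemma, no regularity of $b$ or $b'$ is assumed, and the prime does not denote a derivative.

\vspace{12pt}
\noindent
\textbf{Lemma 7}. Let $\varphi$ be an increasing homeomorphism of $\mathbb{R}$, and let $c:\mathbb{R}\to\mathbb{R}$ be continuous. Let $I,I'\subset\mathbb{R}$ be such that $I$ has an interior point and $s\in I\Leftrightarrow\Delta_s\varphi(t)\in I'$ for all $s,t$. Suppose that $b:I\to\mathbb{R}$ and $b':I'\to\mathbb{R}$ satisfy
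\begin{equation}\label{FE}
b'(\Delta_s\varphi(t))=b(s)+\Delta_sc(t)\qquad(s\in I,\ t\in\mathbb{R}).
\end{equation}
Then $c(t)=\alpha\varphi(t)-\beta t+\gamma$ for some constants $\alpha,\beta,\gamma$.

\vspace{12pt}
\noindent
\textbf{Proof}. Let $Z=Z(\varphi)$ be as in (\ref{ZPHI}). If $Z=\mathbb{R}$, then $\Delta_sc$ is constant for all $s\in I$, and hence for all $s$. In this case, $c$ is affine.

Otherwise, $Z$ is discrete, and $I\setminus Z$ contains a nonempty open interval $J$. The hypotheses remain true if we replace $I,I',b(s),b'(r)$ by $-I,-I',-b(-s),-b'(-r)$. Hence, we may assume that $J\subset(0,\infty)$. Our main task is to show that $b$ is affine on every such interval $J$.

First, $b$ is continuous on $J$. Let $s_0\in J$, and choose a compact interval $T$ on which $\rho=\Delta_{s_0}\varphi$ is not constant. By (\ref{FE}), $b'\circ\rho$ is continuous. As $\rho:T\to\rho(T)$ is a quotient map, $b'$ is continuous on the interval $\rho(T)$. Choose $t_0\in T$ such that $\rho(t_0)$ is interior to $\rho(T)$. Then $b(s)=b'(\Delta_s\varphi(t_0))-\Delta_sc(t_0)$ is continuous near $s_0$.

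Suppose that $b$ is not affine on $J$. After changing the signs of $b,b',c$ if necessary, there is an interval $[\xi,\eta]\subset J$ on which $b$ lies somewhere strictly below its chord $h$. For small $\varepsilon>0$, the function $b(s)-h(s)-\varepsilon(s-\xi)(s-\eta)$ attains its minimum on $[\xi,\eta]$ at an interior point $s_1$. Thus,
\[b(s_1+r)+b(s_1-r)\ge 2b(s_1)+2\varepsilon r^2\]
for small $r$. In other words, $s_1$ is a strict local minimum point of
\[B(s)=b(s)+b(2s_1-s),\]
which is defined on $D=\{s\in(0,2s_1)\,|\,s\in I,\ 2s_1-s\in I\}$.

For $t\in\mathbb{R}$, define a homeomorphism $\sigma_t$ of $(0,2s_1)$ by
\begin{equation}\label{SIGMA}
\varphi(t+\sigma_t(s))+\varphi(t+s)=\varphi(t)+\varphi(t+2s_1).
\end{equation}
Replacing $s$ by $\sigma_t(s)$ exchanges the two numbers
\[r_1=\varphi(t+s)-\varphi(t),\qquad r_2=\varphi(t+2s_1)-\varphi(t+s).\]
Now $s\in D$ exactly when $r_1,r_2\in I'$, and then $B(s)=b'(r_1)+b'(r_2)-\Delta_{2s_1}c(t)$ by (\ref{FE}). Hence, $\sigma_t$ preserves $D$ and $B$, and so $\sigma_t(s_1)$ is a strict local minimum point of $B$. There are only countably many such points, and $\sigma_t(s_1)$ is continuous in $t$. It is therefore a constant $s_2\in(0,2s_1)$.

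Let $\mu=\min\{s_1,s_2\}$ and $\nu=\max\{s_1,s_2\}$. By (\ref{SIGMA}) with $s=s_1$, the function
\[\Psi(t)=\int_{t+\nu}^{t+2s_1}\varphi(\tau)d\tau-\int_t^{t+\mu}\varphi(\tau)d\tau\]
has derivative zero, and so it is constant. Because $\varphi$ is increasing,
\[\Psi(t)\ge(2s_1-\nu-\mu)\varphi(t+\mu)=(s_1-s_2)\varphi(t+\mu).\]
As $\varphi$ takes every real value, $s_2=s_1$. Equation (\ref{SIGMA}) now gives
\[\varphi(t+ks_1)=\varphi(t)+k\Delta_{s_1}\varphi(t)\qquad(t\in\mathbb{R},\ k\in\mathbb{Z}).\]
For $t<\tilde{t}$, the difference $\varphi(\tilde{t}+ks_1)-\varphi(t+ks_1)$ is affine in $k$ and always positive. Thus, $\Delta_{s_1}\varphi(\tilde{t})=\Delta_{s_1}\varphi(t)$. This means that $s_1\in Z$, contrary to $s_1\in J$. Hence, $b$ is affine on $J$.

Next, let $J'=\{\Delta_s\varphi(t)\,|\,s\in J,\ t\in\mathbb{R}\}$. This is an open interval in $I'\cap(0,\infty)$. It misses $Z(\varphi^{-1})$: if $r=\Delta_s\varphi(t)\in Z(\varphi^{-1})$, then $\Delta_r\varphi^{-1}$ is identically $s$, and so $s\in Z$. The hypotheses of the lemma also hold for $\varphi^{-1}$ and $-c\circ\varphi^{-1}$, with $(I,b)$ and $(I',b')$ interchanged. By what we have just shown, $b'$ is affine on $J'$.

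Let $\beta$ and $\alpha$ be the slopes of $b$ on $J$ and of $b'$ on $J'$, and put $g(t)=c(t)-\alpha\varphi(t)+\beta t$. By (\ref{FE}), $\Delta_sg(t)$ takes a single value for all $s\in J$ and $t\in\mathbb{R}$. Thus, $g$ is constant on each interval $t+J$, and hence on $\mathbb{R}$. $\blacksquare$

\subsection{Proof of Theorem 1}
Part i) is Lemma 1. For part ii), we first locate one direction in which $f$ is nonlinear.

\vspace{12pt}
\noindent
\textbf{Lemma 8}. If $f$ is not linear, then there is a stable one-dimensional subspace that is not contained in $\Lambda$.

\vspace{12pt}
\noindent
\textbf{Proof}. We use induction on $n$. If $n=1$, then $V$ itself will do. Let $n\ge 2$, and note that $W\neq V$.

Suppose that there is a stable subspace $Y$ strictly between $W$ and $V$. By Lemma 4, every $x\in V$ can be written as $a+y_0$ with $a\in\Gamma(Y)$ and $y_0\in Y$, and then
\begin{equation}\label{RES}
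f_x(y)=f_{y_0}(y)\qquad(y\in Y).
\end{equation}
If $f|_Y$ were linear, then (\ref{RES}) would give $Y\subset\Lambda$, and hence $Y\subset W$. Thus, $f|_Y$ is not linear. By Lemma 4, the induction hypothesis applies to $f|_Y$. It yields a one-dimensional subspace $E\subset Y$ that is stable for $f|_Y$ and contains some $v$ for which $\Delta_vf$ is not constant. By (\ref{RES}), $E$ is stable for $f$.

Suppose that there is no such $Y$. By Lemma 6, $W$ is a hyperplane. We can identify both $V$ and $V'$ linearly with $W\times\mathbb{R}$ so that
\[f(w,t)=(w+c(t),\varphi(t)),\]
where $c:\mathbb{R}\to W$ is continuous, $\varphi$ is an increasing homeomorphism, $c(0)=0$ and $\varphi(0)=0$. Let $M_s=\{w\,|\,(w,s)\in M\}$, and define $M_r'$ likewise. Because $f$ is an isomorphism,
\[M'_{\Delta_s\varphi(t)}=M_s+\Delta_sc(t)\qquad(s,t\in\mathbb{R}).\]
Let $I=\{s\,|\,M_s\neq\emptyset\}$ and $I'=\{r\,|\,M_r'\neq\emptyset\}$, and restrict the $q$-order to $W$. For $s\in I$, the set $M_s$ has a least element $b(s)$. For $r\in I'$, the set $M_r'$ is a translate of some $M_s$, and so it has a least element $b'(r)$.

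These $W$-valued functions satisfy (\ref{FE}). Applying Lemma 7 to each coordinate, we find $\alpha,\beta\in W$ such that $c(t)=\varphi(t)\alpha-t\beta$. Therefore,
\[f((w,0)+t(\beta,1))=(w,0)+\varphi(t)(\alpha,1).\]
Thus, the subspace spanned by $(\beta,1)$ is stable. It is not contained in $W$, and hence not in $\Lambda$. $\blacksquare$

\vspace{12pt}
We now prove (\ref{DIAG}) by induction on $n$. There is nothing to prove if $f$ is linear. Otherwise, let $E=\mathbb{R}e$ be the subspace given by Lemma 8, with the sign of $e$ chosen so that $q(e)\ge 0$.

Let $E_+=\{te\,|\,t>0\}$. Each $f_x$ maps $E$ homeomorphically onto $E'$ and sends $0$ to $0$, so it maps $E_+$ onto one of the two open rays of $E'$. This ray does not depend on $x$, because $f_x(e)$ is nonzero and continuous in $x$. Thus, $E_+$ is stable. Hence, so is
\[G=M\setminus(M+E_+),\quad\mbox{with}\quad G'=M'\setminus(M'+E_+').\]
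For $m\in M$, the set $\{t\,|\,m+te\in M\}$ is closed, and it is bounded below by (\ref{Q}). Its minimum gives a point of $G$, and so $M\subset G+E$.

The set $G'$ meets each coset of $E'$ at most once. For $a\in G$, $x\in V$ and $y\in E$, the vectors $f_{x+y}(a)$ and $f_x(a)$ lie in $G'$ and are congruent modulo $E'$. They are therefore equal. This shows that $G\subset\Gamma(E)$.

Let $\Gamma_1$ be the closed subgroup generated by $G$, and let $H$ be the component of $0$ in $\Gamma_1$. Then $H$ is a stable linear subspace contained in $\Gamma(E)$. The group $\Gamma_1+E$ contains $M$, and so it is $V$. Because $\Gamma_1/H$ is countable, the vector space $V/(H+E)$ is countable, and thus $H+E=V$. Moreover, $H\neq V$, since $\Gamma(E)=V$ would mean that $E\subset\Lambda$.

Hence, $V=H\oplus E$, and by stability, $V'=H'\oplus E'$. With $e'=f(e)$, equation (\ref{ADD}) gives
\[f(h+te)=f(h)+\varphi(t)e'\qquad(h\in H,\ t\in\mathbb{R}),\]
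where $\varphi$ is a homeomorphism of $\mathbb{R}$ that fixes $0$ and $1$, and is thus increasing. If $n=1$, this is (\ref{DIAG}). If $n\ge 2$, then Lemma 4 shows that $f|_H$ is an isomorphism between closed admissible subsets of $H$ and $H'$. By the induction hypothesis, $f|_H$ has the form (\ref{DIAG}). Adjoining $e$, $e'$ and $\varphi$ gives this form for $f$. $\blacksquare$

\section*{References}

\begin{description}
\item{[1]} Alexandrov, A. D. 1967. A Contribution to Chronogeometry. Canad. J. Math. 19, 1119-1128.

\item{[2]} Alexandrov, A. D. 1970. Mappings of Families of Sets. Dokl. Akad. Nauk SSSR 191, 503-506.

\item{[3]} Alexandrov, A. D. 1972. Mappings of Ordered Spaces. I. Trudy Mat. Inst. Steklov. 128, 3-21.

\item{[4]} Alexandrov, A. D., Ovchinnikova, V. V. 1953. Notes on the Foundations of Relativity Theory. Vestnik Leningrad. Univ. 11, 95-110.

\item{[5]} Artstein-Avidan, S., Slomka, B. A. 2012. Order Isomorphisms in Cones and a Characterization of Duality for Ellipsoids. Selecta Math. 18, 391-415.

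\item{[6]} Balister, P., Bollob\'as, B., Gunderson, K., Leader, I., Walters, M. 2018. Random Geometric Graphs and Isometries of Normed Spaces. Trans. Amer. Math. Soc. 370, 7361-7389.

\item{[7]} Guts, A. K. 1980. On the Foundations of Space-Time Geometry. Dokl. Akad. Nauk SSSR 253, 268-271.

\item{[8]} Guts, A. K. 1982. Axiomatic Relativity Theory. Russian Math. Surveys 37(2), 41-89.

\item{[9]} Guts, A. K. 1985. Groups of Order Automorphisms of Affine Space and Their Discontinuous Extensions. Dokl. Akad. Nauk SSSR 284, 1057-1061.

\item{[10]} Guts, A. K. 1995. Semigroups in Foundations of Geometry and Axiomatic Theory of Space-Time. In: Hofmann, K. H., Lawson, J. D., Vinberg, E. B. (Eds.) Semigroups in Algebra, Geometry and Analysis. De Gruyter, Berlin.

\item{[11]} Lemmens, B., van Gaans, O., van Imhoff, H. 2021. On the Linearity of Order-Isomorphisms. Canad. J. Math. 73, 399-416.

\item{[12]} L\"oh, C. 2013. Which Finitely Generated Abelian Groups Admit Isomorphic Cayley Graphs? Geom. Dedicata 164, 97-111.

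\item{[13]} Morris, D. W., Morris, J., Verret, G. 2016. Isomorphisms of Cayley Graphs on Nilpotent Groups. New York J. Math. 22, 453-467.

\item{[14]} Noll, W., Sch\"affer, J. J. 1978. Order-Isomorphisms in Affine Spaces. Ann. Mat. Pura Appl. 117, 243-262.

\item{[15]} Rothaus, O. S. 1966. Order Isomorphisms of Cones. Proc. Amer. Math. Soc. 17, 1284-1288.

\item{[16]} Ryabchenko, A. A. 2007. Isomorphisms of Cayley Graphs of a Free Abelian Group. Siberian Math. J. 48, 919-922.

\item{[17]} Wang, R., Tang, L., Luo, J. 2026. Step-Isometries on Banach Spaces. arXiv:2611.09463.

\item{[18]} Zeeman, E. C. 1964. Causality Implies the Lorentz Group. J. Math. Phys. 5, 490-493.
\end{description}

\end{document}
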